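\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathcal{B}}
\newcommand{\dz}{\mathcal{D}}
\newcommand{\zz}{\mathcal{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{Nilpotent Nijenhuis tensors and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilpotent $(1,1)$ tensor of constant Jordan type has constant components in
suitable local coordinates precisely when its Nijenhuis tensor vanishes and the
kernels of its powers are integrable. Derdzinski, Piccione and Terek determined
the Jordan types for which the condition on kernels is redundant. We obtain the
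criterion and the redundancy from one short argument, which builds the
coordinates separately for each Jordan block and uses only the Frobenius theorem
and the Poincar\'e lemma. For every remaining Jordan type, a counterexample
arises by changing one entry of a constant matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a nilpotent $(1,1)$ tensor field on a manifold $M$ of dimension
$n\ge1$. It is \emph{algebraically constant} if the lengths
$d_1\ge\ldots\ge d_m$ of its Jordan blocks do not depend on the point. In the
terminology of \cite{DPT}, $\Theta$ is \emph{locally constant} if $M$ is covered
by charts in which its matrix is constant, and \emph{integrable} if
$\nabla\Theta=0$ for a torsion-free connection $\nabla$. Its \emph{Nijenhuis
tensor} is given by
\begin{equation}\label{nij}
N(v,w)=\Theta[\Theta v,w]+\Theta[v,\Theta w]-[\Theta v,\Theta w]-\Theta^2[v,w].
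\end{equation}

We give new proofs of the two main theorems on nilpotent tensors in the paper
of Derdzinski, Piccione and Terek \cite[Theorems B and C]{DPT}. Their results on
other kinds of tensors are independent of these, and are not discussed here.

\begin{theorem}\label{crit}
For an algebraically constant nilpotent $(1,1)$ tensor $\Theta$, each of the
following properties implies the other three.
\begin{enumerate}
\item[(i)] $N=0$, and the distributions $\Ker\Theta^k$, $k=1,\dots,n$, are all
integrable.
\item[(ii)] Near every point there is a frame of commuting vector fields
$e_1,\dots,e_n$ such that $\Theta e_1=0$ and $\Theta e_i\in\{0,e_{i-1}\}$ for
$i>1$.
\item[(iii)] $\Theta$ is locally constant.
\item[(iv)] $\Theta$ is integrable.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) predates \cite{DPT}: see Thompson
\cite{thompson} and Boubel \cite{boubel}, and, for earlier work on the problem,
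Lehmann-Lejeune \cite{lehmann} and Turiel \cite{turiel}.

A Jordan type $d_1\ldots d_m$ is said to be \emph{controlled by the Nijenhuis
tensor} if all tensors of this type with $N=0$, on all $n$-manifolds, are locally
constant.

\begin{theorem}\label{ctrl}
A nilpotent Jordan type $d_1\ldots d_m$ is controlled by the Nijenhuis tensor if
and only if $d_1=\ldots=d_{m-1}$, that is,
\begin{equation}\label{one}
\text{at most one Jordan block has length less than }d_1.
\end{equation}
\end{theorem}

Theorem~\ref{ctrl} is due to \cite{DPT}. Kobayashi
\cite[Sect.\,3 and 5]{kobayashi} had settled the case of a single block, and
found a counterexample of type $211$.

Both theorems require a construction of coordinates. The next statement, proved
in Sect.\,\ref{ch}, provides it for the two at once.

\begin{prop}\label{main}
Let an algebraically constant nilpotent $(1,1)$ tensor $\Theta$ have $N=0$, and
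suppose that, for each $k\in\{0,\dots,d_1-1\}$,
\begin{equation}\label{alt}
\Ker\Theta^k\text{ is integrable, or at most one Jordan block has length}\le k.
\end{equation}
Then $\Theta$ has property {\rm(ii)} of Theorem~\ref{crit}.
\end{prop}

The idea is to extend a Jordan chain of covectors at one point to a Jordan chain
of \emph{closed} $1$-forms, by integrating along the leaves of
$\Img\Theta+\Ker\Theta^k$. Commutativity of a frame is a condition on pairs of
vector fields, whereas closedness concerns one form at a time. Different blocks
can therefore be treated independently.

This removes most of the steps of the earlier proofs. In \cite[Sect.\,4--5]{DPT},
the hypotheses are shown to descend to a leaf space of $\Ker\Theta$, and a frame
obtained there by induction is lifted, completed, and corrected by flows.
Boubel \cite[Sect.\,2]{boubel} adapts coordinates to a doubly indexed family of
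foliations and then corrects a frame repeatedly, under a five-part induction
hypothesis. Thompson \cite{thompson}, according to his abstract, also relies on
quotient constructions. Below, no tensor is passed to a quotient, no frame is
corrected, and only one foliation is used at a time. The sufficiency of
(\ref{one}), which needs an additional induction in \cite[Sect.\,9]{DPT}, comes
down to the vanishing of $2$-forms in dimension one. For its necessity, the
single formula (\ref{exa}) replaces the recurrences for structure constants in
\cite[Sect.\,7--8]{DPT}.

The closest precedent for our method is the proof for \emph{one} Jordan block by
Bolsinov, Konyaev and Matveev \cite[Theorem 4.6]{BKM}. They use the identity
(\ref{frm}) below to find closed preimages of closed $1$-forms under the dual of
$\Theta$; see also \cite[Lemma 6.1]{CK}. Sequences of closed forms related in
this way are known as Lenard chains, cf.\ \cite[Sect.\,2.1]{MH}. The
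distributions $\Img\Theta+\Ker\Theta^k$ occur in \cite[Sect.\,2]{boubel}, where
their integrability is derived from (i). What we add is Lemma~\ref{key}, and its
use to handle arbitrary Jordan types under the hypothesis (\ref{alt}). We have
not compared our argument in detail with those of \cite{lehmann,thompson,turiel}.
No result of the papers cited here is used in the proofs.

\section{Preliminaries}\label{pr}

Everything is of class $C^\infty$, and neighborhoods of a given point are shrunk
whenever necessary. For a $1$-form $\xi$ and vector fields $v,w$, with $d_v$
denoting the directional derivative,
\begin{equation}\label{ext}
d\xi(v,w)=d_v[\xi(w)]-d_w[\xi(v)]-\xi([v,w]).
\end{equation}
Thus, by the Frobenius theorem, a distribution $\dz$ is integrable if and only if
\begin{equation}\label{fro}
d\xi(\dz,\dz)=0\ \text{ for every local $1$-form $\xi$ vanishing on }\dz.
\end{equation}
We need the Poincar\'e lemma with parameters in the following standard form.

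\begin{lemma}\label{poi}
If $\dz$ is an integrable distribution and $\xi$ is a $1$-form near a point $z$
with $d\xi(\dz,\dz)=0$, then, for some function $f$ near $z$, the form $df-\xi$
vanishes on $\dz$, and also on all of $T_zM$.
\end{lemma}

\begin{proof}
Take coordinates $x^i,y^a$ ranging over a cube centered at $z$, with $\dz$
spanned by the fields $\partial_i=\partial/\partial x^i$. Writing
$\xi=\xi_i\,dx^i+\xi_a\,dy^a$ (repeated indices are summed over), we have
$\partial_i\xi_j=\partial_j\xi_i$. Set
\[
f(x,y)=\int_0^1\xi_i(tx,y)\,x^i\,dt\,+\,\xi_a(0,0)\,y^a.
\]
Then $\partial_jf=\int_0^1\frac{d}{dt}[t\,\xi_j(tx,y)]\,dt=\xi_j$, and
$\partial f/\partial y^a=\xi_a$ at $z$.
\end{proof}

Let $\Theta$ be algebraically constant and nilpotent. For $k\ge0$, put
\[
\bz=\Img\Theta,\qquad\zz^k=\Ker\Theta^k,\qquad\dz^k=\bz+\zz^k.
\]
In a Jordan basis at any point, $\bz$ is spanned by all the basis vectors except
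the last one of each block, and $\zz^k$ by those occupying one of the first $k$
places in their block. Hence
\begin{equation}\label{cod}
\dim(\dz^k/\bz)\ \text{ is the number of Jordan blocks of length}\le k.
\end{equation}
In particular, $\dz^k$ has constant dimension, and so it is a smooth
distribution.

We write $\eta\Theta^k$ for the $1$-form $v\mapsto\eta(\Theta^kv)$. Given a
$1$-form $\xi$ vanishing on $\zz^k$,
\begin{equation}\label{div}
\xi=\eta\Theta^k\ \text{ for some $1$-form $\eta$ which is zero wherever $\xi$
is.}
\end{equation}
Indeed, define $\eta$ on the subbundle $\Img\Theta^k$ by
$\eta(\Theta^kv)=\xi(v)$, and let it vanish on a complementary subbundle.

\section{Chains of closed $1$-forms}\label{ch}

For any $(1,1)$ tensor $\Theta$ and any $1$-form $\eta$,
\begin{equation}\label{frm}
\begin{split}
\eta(N(v,w))={}&d\eta(\Theta v,\Theta w)-d(\eta\Theta)(v,\Theta w)\\
&-d(\eta\Theta)(\Theta v,w)+d(\eta\Theta^2)(v,w),
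\end{split}
\end{equation}
cf.\ \cite[Definition 2.5]{BKM}. To check this, expand the right-hand side using
(\ref{ext}). The eight directional derivatives cancel in pairs, and the four
bracket terms add up to $\eta$ applied to (\ref{nij}).

In the rest of this section $\Theta$ is as in Proposition~\ref{main}, and
$0\le k<d_1$.

\begin{lemma}\label{key}
If a local $1$-form $\xi$ vanishes on $\zz^k$, while $\xi\Theta$ and
$\xi\Theta^2$ are closed, then $d\xi(\dz^k,\dz^k)=0$.
\end{lemma}

\begin{proof}
Write $\xi=\eta\Theta^k$, as in (\ref{div}), and set
\[
\beta_j(v,w)=d(\eta\Theta^j)(\Theta v,w)-d(\eta\Theta^{j+1})(v,w),
\qquad j\ge0.
\]
As $N=0$, the identity (\ref{frm}) for $\eta\Theta^j$ reads
$\beta_j(v,\Theta w)=\beta_{j+1}(v,w)$. Our closedness assumptions give
$\beta_k(v,w)=d\xi(\Theta v,w)$ and $\beta_{k+1}=0$. For any vectors $u,v$ and
any $w\in\zz^k$, we thus get
\[
d\xi(\Theta v,\Theta u+w)=\beta_k(v,\Theta u)+\beta_k(v,w)
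=\beta_{k+1}(v,u)+\beta_0(v,\Theta^kw)=0.
\]
In other words, $d\xi(\bz,\dz^k)=0$, so that $d\xi$ induces a $2$-form on
$\dz^k/\bz$. This $2$-form is zero in both cases of (\ref{alt}). In the first
case, $d\xi(\zz^k,\zz^k)=0$ by (\ref{fro}). In the second,
$\dim(\dz^k/\bz)\le1$ by (\ref{cod}).
\end{proof}

Any $1$-form $\xi$ vanishing on $\dz^k$ satisfies the hypotheses of
Lemma~\ref{key}, since it has $\xi\Theta=0$. Therefore, by (\ref{fro}),
\begin{equation}\label{dki}
\text{the distribution $\dz^k$ is integrable.}
\end{equation}

\begin{lemma}\label{chn}
Let $z\in M$ and $1\le\ell\le d_1$. Every $\eta_z\in T_z^*M$ with
$\eta_z\Theta^\ell=0$ extends to a $1$-form $\eta$ near $z$ such that
$\eta\Theta^\ell=0$ and all $\eta\Theta^j$, $j\ge0$, are closed.
\end{lemma}

\begin{proof}
Begin with any extension $\eta$ vanishing on the subbundle $\Img\Theta^\ell$. We
make $\eta\Theta^k$ closed for $k=\ell-1,\dots,0$, in this order.

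Suppose that $\eta\Theta^j$ is closed for all $j>k$, as is initially the case
with $k=\ell-1$. Lemma~\ref{key} then applies to $\xi=\eta\Theta^k$. By
(\ref{dki}) and Lemma~\ref{poi}, there is a function $f$ for which
$df-\eta\Theta^k$ vanishes on $\zz^k$, on $\bz$, and at $z$. Now (\ref{div})
gives a $1$-form $\sigma$ with
\[
df-\eta\Theta^k=\sigma\Theta^k,\qquad\sigma_z=0,
\]
and the vanishing on $\bz$ means that $\sigma\Theta^{k+1}=0$. Replacing $\eta$ by
$\eta+\sigma$ thus turns $\eta\Theta^k$ into the closed form $df$, and changes
neither $\eta_z$ nor any $\eta\Theta^j$ with $j>k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Given $z\in M$, choose a Jordan basis of $T_z^*M$, consisting of covectors
$\eta^a_z\Theta^{i-1}$, where $1\le a\le m$, $1\le i\le d_a$, and
$\eta^a_z\Theta^{d_a}=0$. Extend each $\eta^a_z$ to a form $\eta^a$ by
Lemma~\ref{chn}, with $\ell=d_a$. Near $z$ we have $\eta^a\Theta^{i-1}=dx^a_i$
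for some functions $x^a_i$. They are local coordinates, their differentials at
$z$ being a basis. Since $(dx^a_i)\Theta$ equals $dx^a_{i+1}$ if $i<d_a$, and $0$
if $i=d_a$, the tensor $\Theta$ sends $\partial/\partial x^a_1$ to $0$, and
$\partial/\partial x^a_i$ to $\partial/\partial x^a_{i-1}$ for $i>1$. The
coordinate frame, ordered block by block, is as required in (ii).
\end{proof}

\section{Proof of Theorem~\ref{crit}}\label{pa}

By Proposition~\ref{main}, (i) implies (ii). A commuting frame is locally a
coordinate frame, and so (ii) implies (iii). Under (iii), each of the charts in
question carries a flat torsion-free connection making $\Theta$ parallel.
Combining these connections by a partition of unity, we obtain (iv).

Finally, for any torsion-free connection $\nabla$, substituting
$[v,w]=\nabla_vw-\nabla_wv$ in (\ref{nij}) yields
\begin{equation}\label{nab}
N(v,w)=\Theta(\nabla_v\Theta)w-\Theta(\nabla_w\Theta)v
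-(\nabla_{\Theta v}\Theta)w+(\nabla_{\Theta w}\Theta)v.
\end{equation}
If $\nabla\Theta=0$, it follows that $N=0$. Also,
$\Theta^k[v,w]=\nabla_v(\Theta^kw)-\nabla_w(\Theta^kv)=0$ for sections $v,w$ of
$\zz^k$. Hence (iv) implies (i).\qed

\section{Proof of Theorem~\ref{ctrl}}\label{pb}

\begin{proof}[Necessity of {\rm(\ref{one})}]
A Jordan type violating (\ref{one}) has three distinct blocks of lengths
$p\le q<r$, where we may take $p=d_m$. Let $J$ be the constant Jordan matrix of
this type on $\mathbb{R}^n$, and let
\[
e_1,\dots,e_p,\qquad f_1,\dots,f_q,\qquad g_1,\dots,g_r
\]
be the constant basis fields of the three blocks. Thus, $J$ annihilates
$e_1,f_1,g_1$ and lowers the other subscripts by one. Denote by $x$ the linear
coordinate dual to $e_p$, and by $E$ the constant matrix sending $f_1$ to $g_1$
and all other basis vectors to $0$. We set
\begin{equation}\label{exa}
\Theta=J+xE.
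\end{equation}

First, $\Theta$ has the Jordan type of $J$ at every point. In fact, as $q<r$, we
may replace each $f_j$ in our basis by $\tilde f_j=f_j-xg_{j+1}$. Then
$\Theta\tilde f_1=xg_1-xg_1=0$ and $\Theta\tilde f_j=\tilde f_{j-1}$ for $j>1$,
while $\Theta$ agrees with $J$ on the other blocks.

Secondly, $N=0$. Namely, $\nabla_v\Theta=dx(v)E$ for the standard flat
connection. Since $\Theta E=0$ and $(dx)\Theta=0$, each of the four terms in
(\ref{nab}) vanishes.

However, $e_p$ and $\tilde f_p$ are sections of $\Ker\Theta^p$, and their bracket
$[e_p,\tilde f_p]=-g_{p+1}$ is not. Thus, $\Ker\Theta^p$ is nonintegrable and, by
Theorem~\ref{crit}, $\Theta$ is neither locally constant nor integrable.
\end{proof}

\begin{proof}[Sufficiency of {\rm(\ref{one})}]
Under (\ref{one}), the second alternative in (\ref{alt}) holds for every $k<d_1$.
If $N=0$, Proposition~\ref{main} therefore shows that $\Theta$ is locally
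constant.
\end{proof}

\begin{remark}
Formula (\ref{exa}) also yields the refinement in \cite[Proposition 8.1]{DPT},
which realizes the counterexamples on Lie groups. Up to order, the only nonzero
brackets in the above Jordan frame for $\Theta$ are
$[e_p,\tilde f_j]=-g_{j+1}$, $j=1,\dots,q$. The real span of this frame is thus a
two-step nilpotent Lie algebra, preserved by $\Theta$. On a corresponding Lie
group we obtain a left-invariant tensor of the same Jordan type. It has $N=0$ and
nonintegrable $\Ker\Theta^p$, since both properties depend only on the structure
constants and on the matrix of $\Theta$ in the frame.
\end{remark}

\end{document}
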